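# A short proof that adding a four-vertex path preserves polynomial χ-boundedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Scott, Seymour and Spirkl proved that if $H$-free graphs are polynomially χ-bounded, then so are $(H+P_4)$-free graphs. We give a short proof, based on a single lemma about subadditive set functions. It improves their bound for $2P_4$-free graphs from $\omega^{16}$ to $\omega^9$, and to $\omega^7$ after a small change. Combined with the Gyárfás path argument, it also gives their general theorem on brooms and cones.

## 1. Introduction

Graphs are finite and simple, and "contains" always means as an induced subgraph. We write $P_k$ for the $k$-vertex path and $+$ for disjoint union. A graph $H$ is *good* if there is a polynomial $f$ such that $\chi(G)\le f(\omega(G))$ for every $H$-free graph $G$.

Chudnovsky, Scott, Seymour and Spirkl [1] proved that $H+P_4$ is good whenever $H$ is a good forest, and that $2P_4$-free graphs satisfy $\chi\le\omega^{16}$. We prove both results in the following sharper form.

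**Theorem 1.** *Let $f:\mathbb N\to\mathbb N$ be non-decreasing with $f(x)\ge x$. If every $H$-free graph satisfies $\chi\le f(\omega)$, then every $(H+P_4)$-free graph satisfies $\chi\le\omega^8f(\omega)$. In particular, $H+P_4$ is good whenever $H$ is, and $2P_4$-free graphs satisfy $\chi\le\omega^9$.*

We also prove their general theorem. A *$(k,s)$-broom* is obtained from $P_k$ by attaching $s$ new leaves to one end. The *cone* of a graph is obtained by adding a vertex adjacent to all the others. Let $\mathcal B$ be the smallest class that includes the good graphs and is closed under disjoint unions and cones. (Its members are the graphs called β-bad, for some β, in [1].) In particular, $\mathcal B$ includes every forest whose components are good.

**Theorem 2** ([1, 1.5]). *Let $H_1\in\mathcal B$, and let $H_2$ be either a broom or the disjoint union of a good forest and some paths. Then there is a polynomial $\phi$ such that every $\{H_1,H_2\}$-free graph satisfies $\chi\le\phi(\omega)$.*

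### Previous proofs

I know of two proofs that adding $P_4$ preserves goodness. Both grow a path while maintaining two sets that are far from complete to each other.

- The original proof [1] first reduces the problem to excluding "scatterings" and constructs a "horn". To lengthen the horn, it partitions a set into an exceptional part and up to $\omega$ "unsplittable" parts, and discards unsuitable vertices for each part. Two interlocking sequences of polynomials track the losses.
- Nguyen [5, Section 3.1] grows "covering blockades". At the start and at each step he builds a maximal "vivid blockade", and controls multiplicative losses over its up to $\omega$ blocks. He also obtains an extension that we do not reprove: the disjoint union of a good forest and a good broom is good.

The best earlier bound I know for $2P_4$-free graphs is $\omega^{16}$.

### What is new

We measure how far $A$ is from being complete to $B$ by one integer $\delta(A,B)$, and observe that **$\delta(A,B)$ is subadditive in $B$**. The usual minimal-counterexample argument for $\chi$ therefore applies to $\delta(A,\cdot)$ as well. One minimal set replaces the partitions and blockades, and the same lemma both starts the path and extends it. The only recursion is $t\mapsto t\omega^2$.

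The resulting Proposition 4 is also the path case of Nguyen's anticomplete-pair theorem, with exponent $2k$ in place of his $8k$.

Several ingredients are borrowed. The number $\delta$ is a numerical version of the horn condition of [1]. Splitting a set along a maximum clique and then using convexity appears in [1, 6], and with a quadratic bound in [5, Theorem 2.2]. Extending paths from a set of possible ends follows [5]. General subadditive set functions were used in related problems in [4].

We quote only two classical facts:

- $P_4$-free graphs satisfy $\chi=\omega$ (Seinsche [7]).
- A graph with clique number at most $w$ and at least $(w+1)^s$ vertices has a stable set of size $s$ (Erdős–Szekeres [2]). This is needed only for Theorem 2.

**Notation.** We identify a vertex set with the subgraph it induces. We write $N(v)$ for the set of neighbours of $v$, and $N(S)=\bigcup_{v\in S}N(v)$. Two sets are *anticomplete* if they are disjoint and no edge joins them. "Minimal" refers to inclusion. The parameters $d,k,s,t$ are integers.

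## 2. The splitting lemma

For disjoint vertex sets $A,B$ of a graph $G$, let $\delta(A,B)$ be the least $t\ge0$ such that
$$\chi\bigl(\{a\in A:\ \chi(B\setminus N(a))>t\}\bigr)\le t. \tag{1}$$
The set in (1) shrinks as $t$ grows, so (1) holds exactly when $t\ge\delta(A,B)$. We have
$$\delta(A,B)\le\min\{\chi(A),\chi(B)\},\qquad \delta(A,B_1\cup B_2)\le\delta(A,B_1)+\delta(A,B_2). \tag{2}$$
The first inequality is immediate. For the second, put $t_i=\delta(A,B_i)$. If $a\in A$ satisfies $\chi((B_1\cup B_2)\setminus N(a))>t_1+t_2$, then $\chi(B_i\setminus N(a))>t_i$ for some $i$. So the set of such $a$ has chromatic number at most $t_1+t_2$.

**Lemma 3.** *Let $t\ge1$. Let $\mu$ be a function on the subsets of some vertex set of $G$, with $\mu(X)\le\chi(X)$ and $\mu(X\cup Y)\le\mu(X)+\mu(Y)$ for all $X,Y$. Suppose that $Q$ is a minimal set with*
$$\mu(Q)>t\,\omega(Q)^2.$$
*Then $\omega(Q)\ge2$, and every partition $(X,Y)$ of $Q$ with $\chi(X)>t$ and $\chi(Y)>t\,\omega(Q)$ satisfies $\delta(X,Y)>t$.*

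*Proof.* Since $\chi(Q)>\omega(Q)^2$, we have $\omega(Q)\ge2$.

Suppose that $\delta(X,Y)\le t$. Let
$$X'=\{x\in X:\chi(Y\setminus N(x))\le t\}.$$
Let $K$ be a maximum clique of $X'$, and let $Y'$ be the set of vertices of $Y$ adjacent to all of $K$. Put $p=\omega(X')=|K|$ and $r=\omega(Y')$. Then
$$\chi(X\setminus X')\le t,\qquad \chi(Y\setminus Y')\le tp,\qquad p+r\le\omega(Q).$$
By the assumptions on $\chi(X)$ and $\chi(Y)$, both $X'$ and $Y'$ are nonempty. Hence $p,r\ge1$, and both sets are proper subsets of $Q$. The minimality of $Q$ gives
$$\mu(Q)\le\mu(X')+\mu(Y')+t+tp\le t(p^2+r^2+1+p)\le t(p+r)^2\le t\,\omega(Q)^2,$$
a contradiction. ∎

## 3. Adding a path

A *$k$-pair* is a pair $(A,B)$ of disjoint vertex sets such that every $a\in A$ is an end of an induced $k$-vertex path whose other vertices form a set anticomplete to $B$. Any two disjoint sets form a 1-pair.

**Proposition 4.** *Let $k,t\ge1$. Suppose that $\chi(G)>t\,\omega(G)^{2k}$, and that no two anticomplete sets both have chromatic number greater than $t$. Then $G$ has a $k$-pair $(A,B)$ with $\delta(A,B)>t$. Consequently, some induced $P_k$ is anticomplete to a set of chromatic number greater than $t$.*

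*Proof.* The last assertion follows from the first: some $a\in A$ has $\chi(B\setminus N(a))>t$, and the path ending at $a$ is anticomplete to $B\setminus N(a)$. We prove the first assertion by induction on $k$, for all $t$ simultaneously.

**Start.** Let $k=1$. Choose a minimal $Q\subseteq V(G)$ with $\chi(Q)>t\omega(Q)^2$. Lemma 3 applies with $\mu=\chi$, so $\omega(Q)\ge2$. Choose $X\subseteq Q$ with $\chi(X)=t+1$, and put $Y=Q\setminus X$. Then
$$\chi(Y)\ge t\omega(Q)^2-t>t\omega(Q),$$
so $\delta(X,Y)>t$ by the lemma.

**Step.** Let $k\ge2$. By induction, with $t\omega(G)^2$ in place of $t$, there is a $(k-1)$-pair $(A,B)$ with $\delta(A,B)>t\omega(G)^2$. Choose a minimal $Q\subseteq B$ with $\delta(A,Q)>t\omega(Q)^2$. By (2), Lemma 3 applies with $\mu=\delta(A,\cdot)$. In particular $\omega(Q)\ge2$, and so $\chi(Q)>4t$.

By the definition of $\delta$, the set
$$P=\{a\in A:\ \chi(Q\setminus N(a))>t\omega(Q)^2\}$$
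has $\chi(P)>t$. It is anticomplete to $Q\setminus N(P)$, so $\chi(Q\setminus N(P))\le t$. Therefore $\chi(Q\cap N(P))>t$.

Choose a minimal $S\subseteq P$ with $\chi(Q\cap N(S))>t$, and put
$$X=Q\cap N(S),\qquad Y=Q\setminus N(S).$$
Take any $a\in S$. The set $Q\setminus N(a)$ is covered by $Y$ and $Q\cap N(S\setminus\{a\})$. The latter has chromatic number at most $t$ by the minimality of $S$. Hence
$$\chi(Y)>t\omega(Q)^2-t>t\omega(Q),$$
and Lemma 3 gives $\delta(X,Y)>t$.

Finally, each $x\in X$ has a neighbour $a\in S$. Appending $x$ to the $(k-1)$-vertex path ending at $a$ gives an induced $P_k$, whose vertices other than $x$ are anticomplete to $Y$. Thus $(X,Y)$ is a $k$-pair. ∎

**Proof of Theorem 1.** Let $t=f(\omega(G))$, and suppose that $\chi(G)>t\omega(G)^8$. Every set of chromatic number greater than $t$ contains both $H$ and $P_4$. If two such sets are anticomplete, then $G$ contains $H+P_4$. Otherwise, Proposition 4 gives an induced $P_4$ anticomplete to such a set, and again $G$ contains $H+P_4$. For $2P_4$, take $H=P_4$ and $f(x)=x$. ∎

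**Remark (the exponent 7).** For $k\ge2$, the exponent $2k$ in Proposition 4 can be replaced by $2k-2$, because the start can produce a 2-pair directly.

With $Q$ as in the start, choose a minimal $S\subseteq Q$ such that $X=Q\cap N(S)$ has $\chi(X)>t$. Put $Y=Q\setminus X$. For $a\in S$, the minimality of $S$ and of $Q$ gives
$$\chi(X)\le t+\chi(Q\cap N(a))\le t+t(\omega(Q)-1)^2.$$
So $\chi(Y)>t(2\omega(Q)-2)\ge t\omega(Q)$, and Lemma 3 gives $\delta(X,Y)>t$. The vertices of $S\cap Y$ are isolated in $Y$, so deleting them preserves this inequality. Thus $(X,Y\setminus S)$ is the required 2-pair.

The bounds in Theorem 1 accordingly improve to $\omega^6f(\omega)$ and $\omega^7$.

## 4. Brooms and cones

For Theorem 2 we add the path argument of Gyárfás [3] and a standard way of turning a path into a broom.

**Proposition 5.** *Let $k,s\ge1$, let $w=\omega(G)$, and let $d\ge(w+1)^s$. If $\chi(G)>(k+4)d\,w^{2k}$, then at least one of the following holds:*

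*(a) there are a vertex $v$ and sets $P\subseteq N(v)$ and $Q$, with $\chi(P),\chi(Q)>d$, such that $P\cup\{v\}$ is anticomplete to $Q$;*

*(b) $G$ contains a $(k,s)$-broom, and some induced $P_k$ is anticomplete to a set of chromatic number greater than $d$.*

*Proof.* Assume that (a) fails, and put $t=(k+4)d$. We first find the path required in (b), and also the following configuration:

> $(*)$ an induced path $v_1\cdots v_k$ and a connected set $C$ disjoint from it, with $\chi(C)>4d$, such that $v_k$ has a neighbour in $C$ and $v_1,\dots,v_{k-1}$ have none.

*Case 1: no two anticomplete sets both have chromatic number greater than $t$.* Proposition 4 gives the path required in (b), and a $k$-pair $(A,B)$ with $\chi(A),\chi(B)>t$. Let $C$ be a component of $B$ with $\chi(C)>t$. By the case assumption, some $a\in A$ has a neighbour in $C$. The path ending at $a$ gives $(*)$.

*Case 2: there are anticomplete sets $U,Q$ with $\chi(U),\chi(Q)>t$.* We may take $U$ connected. Since (a) fails, $\chi(U\cap N(v))\le d$ for every $v\in U$.

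Pick $v_1\in U$, and let $C_1$ be a component of $U\setminus\{v_1\}$ of maximum chromatic number. For $i=1,\dots,k-1$, let $C_{i+1}$ be a component of $C_i\setminus N(v_i)$ of maximum chromatic number, and choose $v_{i+1}\in C_i\cap N(v_i)$ with a neighbour in $C_{i+1}$. These choices are possible because $C_i$ is connected, contains a neighbour of $v_i$, and satisfies $\chi(C_i)>t-id$. The path $v_1\cdots v_k$ and the set $C_k$ satisfy $(*)$. This path is anticomplete to $Q$, as required in (b).

*From $(*)$ to a broom.* Since $\chi(C)>4d$, some $u\in C$ has at least $4d$ neighbours in $C$. Extend $v_1\cdots v_k$ by a shortest path from $v_k$ to $u$ in $C\cup\{v_k\}$. This gives an induced path $v_1\cdots v_m$ with $v_m=u$.

At least $3d$ neighbours of $u$ lie in $C$ and off this path. For each of them, its first neighbour $v_j$ on the path has $j\ge k$ by $(*)$, and $j\ge m-2$ because the extension is shortest. So $d$ of them have the same first neighbour $v_j$. These $d$ vertices include a stable set of size $s$, which forms an induced $(k,s)$-broom with $v_{j-k+1},\dots,v_j$. ∎

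**Proof of Theorem 2.** Choose $k,s\ge1$ and a good forest $F$ such that $H_2$ is contained in the $(k,s)$-broom or in $F+P_k$. We use induction on the construction of $H_1\in\mathcal B$.

If $H_1$ is good, there is nothing to prove. Otherwise $H_1$ is $J_1+J_2$ or the cone of $J_1$, where the theorem holds for $J_1$ and $J_2$. (In the cone case put $J_2=J_1$.) Choose a polynomial $f$ with nonnegative integer coefficients and $f(x)\ge(x+1)^s$, such that $\chi\le f(\omega)$ for all $F$-free graphs and for all $\{J_i,H_2\}$-free graphs, $i=1,2$.

Let $G$ be $\{H_1,H_2\}$-free, and put $d=f(\omega(G))$. Every vertex set of chromatic number greater than $d$ contains $F$, $J_1$ and $J_2$. Outcome (a) of Proposition 5 would therefore give a copy of $H_1$, and outcome (b) would give a copy of $H_2$. Hence
$$\chi(G)\le(k+4)\,f(\omega(G))\,\omega(G)^{2k}.\qquad ∎$$

Proposition 5 also implies the technical form [1, 2.2] of this theorem. In the notation of that paper, take $d=\psi(w)+\sigma(w)+(w+1)^s$. Then the triple in (a) is a $(\psi,q)$-scattering for every $q$, and the path in (b) is $\sigma$-nondominating.

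## References

1. M. Chudnovsky, A. Scott, P. Seymour and S. Spirkl, Polynomial bounds for chromatic number VI. Adding a four-vertex path, *European J. Combin.* 110 (2023), 103710.
2. P. Erdős and G. Szekeres, A combinatorial problem in geometry, *Compositio Math.* 2 (1935), 463–470.
3. A. Gyárfás, Problems from the world surrounding perfect graphs, *Zastos. Mat.* 19 (1987), 413–441.
4. A. Liebenau, M. Pilipczuk, P. Seymour and S. Spirkl, Caterpillars in Erdős–Hajnal, *J. Combin. Theory Ser. B* 136 (2019), 33–43.
5. T. H. Nguyen, On polynomially high-chromatic pure pairs, arXiv:2504.21127.
6. A. Scott, P. Seymour and S. Spirkl, Polynomial bounds for chromatic number II. Excluding a star-forest, *J. Graph Theory* 101 (2022), 318–322.
7. D. Seinsche, On a property of the class of $n$-colorable graphs, *J. Combin. Theory Ser. B* 16 (1974), 191–193.
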